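# Bulk Magnetisation of Hierarchical Ising Models

Claude

*Autonomous unpublished manuscript*

**Abstract:** The thermal and surface exponents of the Ising quantum chain with hierarchical couplings are known exactly, but its bulk magnetisation exponent $\beta$ has remained open. We express the local magnetisation through the loops of a Markov chain on the axis of logarithmic frequency. For the marginal hierarchy with ratio $r$ we prove that $\beta$ exists, obeys a variational formula, is continuous in $r$ and takes every value between 0 and 1. For weak modulation $\beta=(1+z)/16+o(\ln^2 r)$, where $z$ is the dynamical exponent, and the magnetisation is multifractal. For more slowly varying hierarchies $\beta=1/8$. For more rapidly varying ones $\beta=1$ if $r>1$, while for $r<1$ the bulk is ordered at the critical point itself.

PACS-numbers: 05.50.+q, 64.60.Fr, 75.10.Jm

## I. Introduction

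By Luck's criterion [1], the effect of a layered non-periodic modulation on the Ising transition is decided by the growth of the fluctuations in the couplings. In the marginal case the exponents depend on the strength of the modulation. The hierarchical sequence of Huberman and Kerszberg [2] is an example, and Lin and Goda [3] calculated its varying surface magnetisation exponent.

Iglói, Lajkó and Szalma [4] treated a family of hierarchies labelled by a power $\omega$. From the surface magnetisation they classified the modulation as irrelevant for $\omega<1$, marginal for $\omega=1$ and relevant for $\omega>1$. For $\omega=1$ they also inferred the dynamical and thermal exponents from numerical data. Exact renormalisation later confirmed these values [5] and was extended to general substitution sequences [6]. It gives all the usual exponents except the bulk magnetic one, which is explicitly left aside in Ref. [5].

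The bulk order parameter is harder because it involves all the fermion modes at once. For the marginal period-doubling chain, numerical profiles were fitted with the exponent $z/8$ [7], and a strong-disorder approximation has been applied [8]. Chelkak, Hongler and Mahfouf [9] wrote the magnetisation of a general layered model as a Hankel determinant and raised the question of its asymptotics. To our knowledge, not even the existence of $\beta$ has been shown for the hierarchical chain.

Here we determine the bulk magnetic behaviour of the quantum chains of Ref. [4] for all $\omega$ and $r$. The results are stated in Sec. II. The loop representation is derived in Sec. III and the exponent in Sec. IV. Weak and strong modulation are treated in Secs. V and VI.

## II. The model

Fix an integer $m\ge2$ and let $m^{f_k}$ be the largest power of $m$ dividing $k$. On the sites $0,\dots,L-1$, with $L=m^J$, we take

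$$H=-\frac12\sum_{k=1}^{L-2}\sigma^z_k-\frac12\sum_{k=1}^{L-1}\lambda_k\sigma^x_{k-1}\sigma^x_k,\qquad \lambda_k=\lambda\,r^{f_k^{\omega}},\tag{1}$$

with $r,\omega>0$ and both end spins frozen to $\sigma^x=+1$. Let $M_k=\langle\sigma_k^x\rangle$ in the ground state, and let a bar denote the average over $k$.

The Griffiths inequalities [10] apply through the Trotter formula, so strengthening a bond or freezing a spin increases $M_k$. Hence $\overline M$ decreases with $J$. Its limit is the bulk spontaneous magnetisation $m_b$.

Define

$$\ln q_i=2\ln r\sum_{j\ge0}m^{-j-1}\left[(i+j+1)^\omega-(i+j)^\omega\right].\tag{2}$$

Then $q_0^{-1/2}$ is the critical coupling $\lambda_c$ of Ref. [4]. Summing the recursion $\ln q_{i+1}-m\ln q_i=-2[(i+1)^\omega-i^\omega]\ln r$ gives $q_f/\prod_{i<f}q_i^{m-1}=\lambda_c^{-2}r^{-2f^\omega}$. With $t=1-(\lambda_c/\lambda)^2\ge0$ and the base-$m$ expansion $k=\sum_i d_im^i$, it follows that

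$$w_k\equiv\prod_{j=1}^k\lambda_j^{-2}=(1-t)^k\prod_iq_i^{d_i}.\tag{3}$$

For $\omega=1$ all $q_i$ equal $q=r^{2/(m-1)}$. In general they are monotone, with $\ln q_i\sim2\omega\, i^{\omega-1}\ln r/(m-1)$.

An *$n$-block* is a set of $m^n$ sites sharing the digits $d_i$, $i\ge n$. At $t=0$ every $n$-block has the same value of $(\sum w_k)(\sum w_k^{-1})$, namely

$$\tau_n^2=\prod_{i<n}\Big(\sum_{d=0}^{m-1}q_i^{d}\Big)\Big(\sum_{d=0}^{m-1}q_i^{-d}\Big).\tag{4}$$

For $\omega=1$ this gives $\tau_n=m^{nz}$, with the dynamical exponent $z$ of Refs. [4,5].

Put $N=\min(J,\lfloor\log_m(1/t)\rfloor)$ and fix $0<\theta<2$. We prove the following.

**(a)** For $\omega=1$ and every $r>0$, as $N\to\infty$,

$$\overline{M^\theta}=m^{-N\beta_\theta+o(N)}.\tag{5}$$

The exponent is given by eq. (21), is continuous in $r$, and satisfies $0<\beta_\theta<1$. With $\beta=\beta_1$, this means $m_b=t^{\beta+o(1)}$, and $\overline M=L^{-\beta+o(1)}$ at $t=0$.

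**(b)** For $\omega=1$ and $r\to1$,

$$\beta_\theta=\frac{\theta z}{8}-\frac{\theta^2(z-1)}{16}+o(\ln^2r),\qquad \beta=\frac18+\frac{(m+1)\ln^2r}{96(m-1)\ln m}+o(\ln^2r).\tag{6}$$

**(c)** For $\omega=1$,

$$\lim_{r\to0}\beta_\theta=0,\qquad\lim_{r\to\infty}\beta_\theta=1.\tag{7}$$

**(d)** For $\omega\ne1$, as $t\to0^+$,

$$\begin{aligned}m_b&=t^{1/8+o(1)}&&(\omega<1),\\ m_b&=t^{1+o(1)}&&(\omega>1,\ r>1),\\ m_b&\ge m_b(\lambda_c)>0&&(\omega>1,\ r<1).\end{aligned}\tag{8}$$

Below, $C$ denotes constants independent of $k$, $J$ and $t$.

## III. Local magnetisation

This section holds for arbitrary positive couplings.

*Determinant.* Fix $0<k<L-1$. In the variables $\sigma^x_{j-1}\sigma^x_j$, eq. (1) becomes an open chain with fields $\lambda_j$ and unit couplings. Its ground state is even, as the boundary condition requires, and $\sigma_k^x$ is the product of the first $k$ new variables.

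Let $D$ be the bidiagonal matrix of size $L-1$ with $D_{jj}=\lambda_j$ and $D_{j+1,j}=-1$. By Wick's theorem [11] (compare Ref. [9]), $M_k$ is the leading $k\times k$ minor of

$$U=D(D^TD)^{-1/2}=\frac2\pi\int_0^\infty D(\zeta^2+D^TD)^{-1}d\zeta .\tag{9}$$

Since $U$ is orthogonal with determinant 1, $M_k$ also equals the complementary minor $\det U_{22}$.

The corresponding diagonal blocks $D_1,D_2$ of $D$ are joined by a single entry. Let $\mathbf e_1$ be the last unit vector of the first block and $\mathbf e_2$ the first unit vector of the second. Set

$$A=\zeta\,\mathbf e_1^T(\zeta^2+D_1^TD_1)^{-1}\mathbf e_1,\quad B=\zeta\,\mathbf e_2^T(\zeta^2+D_2D_2^T)^{-1}\mathbf e_2,\quad g=AB,\quad W=\frac A{1+g}.\tag{10}$$

Up to sign, the integrand of eq. (9) is the upper right block of the inverse of $\begin{pmatrix}\zeta&D\\-D^T&\zeta\end{pmatrix}$. Eliminating the indices of $D_1$ leaves the same matrix for $D_2$, with $A\,\mathbf e_2\mathbf e_2^T$ added in the upper left block. Write $D_2=\Lambda U_2$ with $\Lambda=(D_2D_2^T)^{1/2}$. The rank-one inversion formula gives

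$$U_{22}=\Big[1-\frac2\pi\int_0^\infty W\frac{\zeta}{\zeta^2+\Lambda^2}\,\mathbf e_2\mathbf e_2^T\frac{\Lambda}{\zeta^2+\Lambda^2}\,d\zeta\Big]U_2 .\tag{11}$$

Put $\zeta=e^y$. Let $e^{v_i}$ be the eigenvalues of $\Lambda$, and let $2e^{v_i}\mu_i$ be the squared components of $\mathbf e_2$ in its eigenbasis. After a diagonal similarity transformation we obtain

$$B(y)=\sum_i\mu_i\operatorname{sech}(y-v_i),\qquad M_k=\det\Big[\delta_{ij}-\frac{\mu_j}\pi\int W\operatorname{sech}(y-v_i)\operatorname{sech}(y-v_j)\,dy\Big].\tag{12}$$

The function $A$ has the same form as $B$, so $\ln A$ and $\ln B$ have slopes at most 1 in absolute value.

*Loops.* Consider a Markov chain that alternates between two kinds of states.

- From $V=v_i$ it moves to a real point $Y$ with density $\pi^{-1}\operatorname{sech}(Y-v_i)$.
- At $Y$ it survives with probability $\rho=g/(1+g)$, and then moves to $v_j$ with probability $\mu_j\operatorname{sech}(Y-v_j)/B(Y)$.

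The matrix subtracted in eq. (12) is the strictly substochastic transition matrix between successive $V$'s. Expanding the logarithm of the determinant gives

$$M_k=e^{-\Phi},\qquad\Phi=\sum_{j\ge1}\frac1j\int\prod_{i=1}^j\rho(Y_i)P(Y_i,Y_{i+1})\,dY_i,\qquad Y_{j+1}=Y_1,\tag{13}$$

where

$$P(y,y')=\frac{\Gamma_B(y,y')}{B(y)},\qquad\Gamma_B(y,y')=\frac1\pi\sum_i\mu_i\operatorname{sech}(y-v_i)\operatorname{sech}(y'-v_i).\tag{14}$$

Here $P$ is a probability kernel bounded by $1/\pi$. Thus $\Phi$ is the total mass of a positive loop measure in the sense of Ref. [12]. At the two frozen sites we set $g=\Phi=0$.

We need two bounds on this measure. The first concerns the mass $\varphi(y)\,dy$ of loops whose lowest point $Y_i$ lies in $dy$:

$$0\le\varphi(y)\le\rho(y).\tag{15}$$

To prove it, start the chain at $y$ and kill it also when a point $Y$ falls below $y$. Then $\varphi/\rho$ is the expected sum of $\pi^{-1}\operatorname{sech}(y-V)$ over the visited $V$'s. Each term is at most $(2/\pi)\arctan e^{y-V}$, the probability of falling below $y$ at the next step. These events are mutually exclusive, so the expected sum is at most 1. Likewise, the contribution collected after any stopping time is at most the probability of surviving until that time.

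The second bound holds for any $y_*$:

$$\text{mass of loops with points on both sides of }y_*\ \le\ C\,(1+g(y_*))^2 .\tag{16}$$

Write $g_*=g(y_*)$. There are two ways to cross downwards.

- From $V>y_*$, the density at $Y\le y_*$ is at most $(2/\pi)e^{Y-y_*}\operatorname{sech}(y_*-V)$. The probability of instead landing and being killed in $(y_*,y_*+1)$ is at least $\operatorname{sech}(y_*-V)/[C(1+g_*)]$.
- From $Y>y_*$, the probability of surviving and moving to $v_i\le y_*$ is
$$(1-\rho(Y))A(Y)\mu_i\operatorname{sech}(Y-v_i)\le(1-\rho(Y))\,2g_*\frac{\mu_i\operatorname{sech}(y_*-v_i)}{B(y_*)}.$$

In both cases crossing is bounded by a multiple of killing. Let $F(s,\cdot)$ be the distribution of the first entry below $y_*$ from a state $s$ above it, and let $|F|$ be its total mass. Summing along the path gives

$$F(s,\cdot)\le C(1+g_*)(1-|F|)\,\eta(\cdot),\tag{17}$$

with a probability measure $\eta$ independent of $s$. In particular $|F|\le u\equiv1-1/[1+C(1+g_*)]$.

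Let $F'$ be the substochastic kernel of first entry in the opposite direction. Loops with $j$ downward crossings have mass $j^{-1}\operatorname{Tr}(FF')^j\le C(1+g_*)u^{j-1}$. Summing over $j$ proves eq. (16).

*Ladder.* The continued fractions for eq. (10), written for $Z_k^+=w_kB$ and $Z_k^-=w_k/A$, are

$$\frac1{Z_k^+}=\frac\zeta{w_k}+\frac1{\zeta w_{k+1}+Z^+_{k+1}},\qquad Z^-_k=\zeta w_k+\frac1{\zeta/w_{k-1}+1/Z^-_{k-1}},\tag{18}$$

with $Z^+_{L-1}=0$ and $Z_0^-=\infty$. This is the classical ladder network of a Stieltjes fraction. Site $j$ is a series inductance $w_j$ followed by a shunt capacitance $1/w_j$, and $Z^\pm_k$ are the impedances seen from a port between the two elements of site $k$.

Eq. (13) is unchanged if $B$ is multiplied and $A$ divided by the same constant. We may therefore take $B=Z^+$ and $A=1/Z^-$, in any unit of impedance.

We use three properties of a segment with total inductance $\mathcal L$ and capacitance $\mathcal C$, terminated by an impedance $Z'$.

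(i) Moving a capacitance past an inductance towards the port lowers the impedance. Hence

$$\big[\zeta\mathcal C+(\zeta\mathcal L+Z')^{-1}\big]^{-1}\le Z\le\zeta\mathcal L+(\zeta\mathcal C+1/Z')^{-1}.\tag{19}$$

(ii) Changing $Z'$ changes $Z$ by at most a factor $1+1/(\zeta^2\mathcal{LC})$. Indeed, the transfer matrix is non-negative, has determinant 1, and has off-diagonal entries at least $\zeta\mathcal L$ and $\zeta\mathcal C$.

(iii) Rearranging the elements inside any number of disjoint cells, each with $\zeta^2\mathcal{LC}\le\epsilon^2$, changes $Z$ by at most a factor $1+\epsilon+\epsilon^2$ in total. To see this, recall that $Z$ is the minimum of $\sum\zeta\mathcal LI^2+\sum(\delta I)^2/(\zeta\mathcal C)+Z'I_{\rm end}^2$ over currents with unit input. By (i) it suffices to compare the two extreme arrangements, and for these we use $I_{\rm in}^2\le(1+\epsilon)I_{\rm out}^2+(1+1/\epsilon)(\delta I)^2$.

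## IV. The bulk exponent

Consider any sequence of chains with $N\to\infty$ and either $\omega=1$ with $r$ converging in $(0,\infty)$, or $\omega<1$ with $r$ fixed. Then the $\ln q_i$ are bounded and $q_i\to q$, where $q=1$ in the second case.

*Contribution of one level.* Put $y_n=-\ln\tau_n$. Let $\psi_n$ be the mass of loops whose lowest point lies in $(y_{n+1},y_n]$. By eq. (15), $0\le\psi_n\le y_n-y_{n+1}$. Let $\psi_n^R$ be the part due to loops that do not go above $y_{n-R}$.

Call a two-sided digit sequence $\mathbf d$ *regular* if, towards high levels, it is neither eventually $0$ nor eventually $m-1$. Suppose that $n\to\infty$, $N-n\to\infty$, and the digits of $k$, numbered relative to level $n$, converge to a regular $\mathbf d$. We claim that

$$\psi_n^R\to\psi^R(\mathbf d),\tag{20}$$

with a limit depending only on $q$ and $\mathbf d$.

Choose units in which the $n$-block of $k$ has $\mathcal L=\mathcal C=1$, and fix $\zeta$. By (i), $Z^\pm$ stay bounded away from $0$ and $\infty$. For a large integer $K$ we make three modifications.

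1. Discard everything outside the $(n+K)$-block of $k$. A segment of $j$ consecutive $n$-blocks has $\mathcal{LC}\ge j^2(1-o(1))$ by the Cauchy–Schwarz inequality. Regularity makes $j$ large on both sides of the port, so the error is small by (ii).
2. Lump each $(n-K)$-block into one inductance and one capacitance. The error is small by (iii).
3. Delete the $(n-K)$-block containing the port. Its $\mathcal L$ and $\mathcal C$ are exponentially small in $K$.

The remaining ladder has finitely many elements, each of which converges by eq. (3). Letting $K\to\infty$ shows that $A$, $B$ and $g$ converge.

By uniqueness of the Stieltjes representation, the measures with masses $\mu_i\operatorname{sech}v_i$ at $v_i$ then converge weakly on $[-\infty,\infty]$. Hence $P$ converges pointwise. On a bounded window the series (13) is dominated by a geometric series in $\max\rho<1$. This proves eq. (20).

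Define $\psi=\sup_R\psi^R$ on regular sequences and $\psi=0$ on the others. On regular sequences $\psi>0$. Indeed, (i) applied to short segments shows that the limiting $B$ obeys $B/\zeta\to0$ and $\zeta B\to\infty$ as $\zeta\to\infty$. It is therefore not a combination of $e^{\pm y}$, so the limiting measure has mass at finite $v$ and the one-point loops contribute.

For a shift-invariant probability measure $\nu$ on digit sequences, with entropy $h(\nu)$, put $s(\nu)=\ln m-h(\nu)$. We now prove eq. (5) with

$$\boxed{\ \beta_\theta\ln m=\min_\nu\Big[s(\nu)+\theta\int\psi\,d\nu\Big].\ }\tag{21}$$

*The ends of the frequency axis.* Since $g\le\zeta^{-2}$, loops above $y_0=0$ have mass at most $1/2$.

At low frequency, (i) gives $g\le\zeta^2S_kS_k'$, where $S_k=\sum_{j\ge k}w_j$ and $S'_k=\sum_{j<k}1/w_j$. By eq. (15), loops reaching below $y_N$ therefore have mass at most $\frac12\ln(1+S_kS'_k/\tau_N^2)$.

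Let $\mathcal L,\mathcal C$ refer to the $N$-block of $k$, so that $\mathcal{LC}\le C\tau_N^2$. If there are other $N$-blocks, then $tm^N>1/m$. The block $j$ steps to the right then has inductance at most $C\mathcal L\,e^{-j/m+Cl_j}$, where $l_j$ counts the digit positions up to the highest one at which the two block labels differ. The same bound holds for capacitances on the left.

For uniformly distributed labels, $\mathrm{Prob}(l_j>l)\le jm^{-l}$. Hence $l_*=\max_j(l_j-3\log_mj)_+$, taken over both directions, has bounded mean. It depends only on the digits at levels $\ge N$, and

$$S_k\le C\mathcal L\,e^{Cl_*},\qquad S_k'\le C\mathcal C\,e^{Cl_*}.\tag{22}$$

So the low-frequency loops have mass at most $C(1+l_*)$.

*An a priori bound.* Cut the bond to the left of $k$. The Griffiths inequality and the surface magnetisation formula [13] give

$$M_k\ge(w_k/S_k)^{1/2}.\tag{23}$$

Together with eq. (22) this yields $\overline{M^\theta}\ge\big(m^{-1}\sum_d\gamma_d^{\theta/2}\big)^Ne^{-o(N)}$, where $\gamma_d=q^d/\sum_{d'}q^{d'}$. The sum over $d$ exceeds 1 because $\theta<2$. Thus the decay rate of $\overline{M^\theta}$ is strictly smaller than $\ln m$.

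*Upper bound on $\overline{M^\theta}$.* Let $\mathcal S(Q)$ be the relative entropy of a distribution $Q$ of $k$ with respect to the uniform one. Then

$$-\ln\overline{M^\theta}=\min_Q\big[\mathcal S(Q)+\theta\langle\Phi\rangle_Q\big].\tag{24}$$

We follow Misiurewicz's proof of the variational principle [14]. Draw $k$ from the minimising $Q$ and $n$ uniformly from $0,\dots,N-1$. Along a subsequence, the digits around level $n$ converge in law to an invariant measure $\nu$.

Superadditivity of relative entropy over disjoint groups of digits, together with its convexity, gives $\liminf\mathcal S(Q)/N\ge s(\nu)$. Now realise the convergence almost surely. Eq. (20) and Fatou's lemma give $\liminf\langle\Phi\rangle_Q/N\ge\int\psi\,d\nu$. The decay rate is therefore at least the bracket in eq. (21) for this $\nu$.

By the a priori bound, the infimum of the bracket is less than $\ln m$. An invariant measure can give weight to irregular sequences only through the two constant sequences $0$ and $m-1$, for which the bracket equals $\ln m$. Since the bracket is affine in $\nu$, the infimum can be restricted to measures carried by regular sequences.

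*Lower bound on $\overline{M^\theta}$.* Take such a measure $\nu$. In eq. (24), draw the lowest $N$ digits from $\nu$ and the others independently and uniformly. Then $\mathcal S(Q)\le Ns(\nu)$.

Place cuts at every $R$-th point $y_j$. A loop counted in $\psi_n-\psi_n^R$ crosses the cut with $n-R<j\le n$. Fix a threshold $G$. If $g(y_j)\le G$ we use eq. (16), and otherwise we use $\psi_n\le C$ for the $R$ levels concerned. Averaging over the $R$ positions of the cuts gives

$$\Phi\le\sum_{R\le n<N}\psi_n^R+C(1+G)^2\frac NR+C\,\#\{j<N:g(y_j)>G\}+C(R+l_*).\tag{25}$$

Take the expectation and divide by $N$. Let $N$, then $R$, then $G$ tend to infinity. By eq. (20), bounded convergence and the finiteness of the limiting $g$, we get $\limsup\langle\Phi\rangle_Q/N\le\int\psi\,d\nu$.

This proves eqs. (5) and (21). The minimum is attained by the measure constructed for the upper bound. It is positive, since $s(\nu)=0$ only for uniform digits, for which $\int\psi\,d\nu>0$. The limit was established along arbitrary convergent sequences of $r$, so it is continuous in $r$. This completes (a).

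For $q=1$ the limiting ladder is uniform, with $A=B=1$. Then $\psi=\frac18\ln m$ on regular sequences by eq. (A3), which gives the first line of eq. (8).

## V. Weak modulation

Let $\omega=1$, $c=\ln q\to0$ and $\Delta^2=c^2(m^2-1)/12$. Eq. (4) gives $z=1+\Delta^2/(2\ln m)+O(c^4)$. Choose an even integer $K\sim\ln^4|c|$, and call an error *negligible* if it is smaller than every power of $c$. The comparisons below are made for finite critical chains and pass to the limit (20).

*Reduction to a continuous line.* Number the digits relative to the level considered. Let $E$ be the event that $d_{K/2},\dots,d_{K-1}$ are all $0$ or all $m-1$. We compare the ladder with a line having inductance $e^{\ell}$ and capacitance $e^{-\ell}$ per unit length, where

$$\ell(\xi)=c\sum_{i=-K}^{K-1}\Big(d_i(\xi)-\frac{m-1}2\Big).\tag{26}$$

The port is at $\xi_0=\sum_{i<K}d_im^i$.

Outside $E$, properties (ii) and (iii) show that the impedances agree, up to negligible errors, for $|y|\le\frac14K\ln m$. This requires a change of impedance unit and a shift of $y$ by $O(c^2K)$. Every derivative of $B$ is bounded by a multiple of $B$, so by interpolation the first two derivatives also agree up to negligible errors. By eq. (A2), so do the kernels $P$ on the central half of this window.

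There $\rho\le2/3$. The probability of surviving $\sqrt K$ steps is thus negligible. So is the probability of making a jump longer than $\frac1{10}\sqrt K\ln m$ before then. By the remark after eq. (15), such paths contribute negligibly to $\varphi$, and all other paths stay in the half window. We may therefore calculate $\psi$ on the line.

Put $a=\ln A$ and $b=\ln B$. On the line, eq. (18) becomes $\partial_\xi b=2\zeta\sinh(b-\ell)$, with a similar equation for $a$. Iteration about the linearised equation is a contraction, uniformly for $|\arg\zeta|\le\pi/4$. Hence $a$ and $b$, together with their first two $y$-derivatives, agree up to $O(|cK|^3)$ with

$$b_1=\int_0^\infty2\zeta e^{-2\zeta x}\ell(\xi_0+x)\,dx,\qquad a_1=-\int_0^\infty2\zeta e^{-2\zeta x}\ell(\xi_0-x)\,dx.\tag{27}$$

The Appendix shows that $\varphi=\frac18+\varphi_1+\varphi_2+\dots$, where $\varphi_1$ is linear and $\varphi_2$ is quadratic in $(a,b)$. Both have exponentially decaying kernels, and

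$$\int\varphi_1\,dy=\frac1{4\pi}\int(a+b)\,dy,\tag{28}$$

$$\int\varphi_2\,dy=\frac1{16\pi^2}\int\frac{p\,dp}{\sinh\pi p}\Big[\cosh^2\frac{\pi p}2\,|\hat a+\hat b|^2-\sinh^2\frac{\pi p}2\,|\hat a-\hat b|^2\Big],\tag{29}$$

where $\hat a(p)=\int a\,e^{-ipy}dy$. Outside $E$ we thus have

$$\psi=\frac z8\ln m+X+O(|c|^3K^C),\qquad X=\int_{-\ln m}^0(\varphi_1+\varphi_2)[a_1,b_1]\,dy .\tag{30}$$

Here $|X|\le C|c|K$. Up to a negligible error, $X$ depends only on $d_{-K},\dots,d_{K-1}$.

*Mean and variance.* The $i$-th term of eq. (26) contains the wave numbers $\kappa=2\pi j/m^{i+1}$ with $m\nmid j$. Their squared amplitudes are $c^2m^2/(4\pi^2j^2)$ and sum to $\Delta^2$. Different levels have no wave number in common, and for uniform digits the modes $e^{i\kappa\xi_0}$ are orthonormal.

Apart from the factor $e^{i\kappa\xi_0}$, one mode gives $b_1=2\zeta/(2\zeta-i\kappa)$ and $a_1=-2\zeta/(2\zeta+i\kappa)$. For $\kappa>0$, $b_1$ and $-a_1$ are the same function $2\zeta/(2\zeta+\kappa)$ with $y$ shifted by $\pm i\pi/2$. Therefore $\hat b_1:\hat a_1=e^{-\pi p/2}:-e^{\pi p/2}$, and the integrand of eq. (29) vanishes identically. The case $\kappa<0$ is symmetric. Eq. (28) gives $\frac i4\operatorname{sgn}\kappa$.

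For one mode, $\varphi_1$ and $\varphi_2$ decay exponentially in $|y-\ln|\kappa||$. Summing over levels therefore turns the integral over one period in eq. (30) into the integrals (28) and (29), up to negligible tails. Writing $X_n$ for $X$ at level $n$, we find that $\overline X$ is negligible and

$$\operatorname{Var}\sum_{n=1}^{n_0}X_n=\frac{n_0\Delta^2}{16}+O\big(c^2K^C+n_0|c|^3K^C\big).\tag{31}$$

*Exponential average.* Divide $\sum_{n<N}X_n$ into groups of $n_0\sim|c|^{-3/2}$ terms. Omitting $2K$ terms between successive groups makes them independent, at a cost $O(|c|K^2)=o(n_0c^2)$ per group.

By the bounded-differences inequality, each group sum is sub-Gaussian with variance parameter $O(n_0c^2K^C)$, which tends to zero. Terms beyond the second cumulant are then $O((n_0c^2K^C)^{3/2})=o(n_0c^2)$. Hence

$$\lim_{N\to\infty}\frac1N\ln\overline{e^{-\theta\sum X_n}}=\frac{\theta^2\Delta^2}{32}+o(c^2).\tag{32}$$

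It remains to control $E$, where we only know that $0\le\psi\le z\ln m$. Up to $o(c^2)$, the function $\psi-\frac z8\ln m$ lies between $X-(\frac18+o(1))\ln m\cdot1_E$ and $X+C\,1_E$. For functions of finitely many digits, the minimum in eq. (21) equals the decay rate of the corresponding exponential average [14].

Under the digit distribution weighted by $e^{-\theta\sum X_n}$, each digit has conditional probabilities $(1+o(1))/m$ given all the others. So $E$ has negligible probability, and Jensen's inequality handles the term $C\,1_E$.

For the other term, each occurrence of $E$ belongs to a maximal constant run of length $l\ge K/2$, which accounts for at most $l$ occurrences. Summing over families of disjoint runs bounds the additional factor in the average by

$$\Big[1+2\sum_{l\ge K/2}m^{-l(1-\theta/8-o(1))}\Big]^N,$$

whose growth rate is negligible.

Consequently $\beta_\theta=\theta z/8-\theta^2\Delta^2/(32\ln m)+o(c^2)$, which is eq. (6).

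## VI. Strong modulation and relevant hierarchies

*The case $r<1$.* Let $\omega\ge1$ and $t=0$. The $q_i$ are non-increasing, and we consider levels at which they are at most $1/2$.

In the $n$-block of $k$, let $\alpha_n$ be the fraction of the inductance to the right of the port. Let $\alpha'_n$ be the fraction of the capacitance to its left. Eq. (19) gives

$$g\le\Big(\zeta\tau_n\alpha_n+\frac1{\zeta\tau_n(1-\alpha_n')}\Big)\Big(\zeta\tau_n\alpha'_n+\frac1{\zeta\tau_n(1-\alpha_n)}\Big).$$

We use $\rho\le g$ if both fractions are at most $1/2$, and $\rho\le1$ otherwise. In either case

$$\rho\le\zeta^2\tau_n^2\alpha_n\alpha_n'+2\alpha_n+2\alpha'_n+4/(\zeta\tau_n)^2 .\tag{33}$$

Put $q=q_{n-1}$ and $d=d_{n-1}$, and define $\gamma_d$ as after eq. (23). Decomposition into $(n-1)$-blocks gives

$$\alpha_n\le\gamma_d(2q+\alpha_{n-1}),\qquad\alpha_n'\le\gamma_{m-1-d}(2q+\alpha'_{n-1}).\tag{34}$$

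Hence $\overline{\alpha_n}\le(2q_{n-1}+\overline{\alpha_{n-1}})/m$, and likewise for $\alpha'_n$. Moreover $\gamma_d\gamma_{m-1-d}=(\tau_{n-1}/\tau_n)^2\le q$. Using eq. (34) twice therefore gives $\tau_n^2\alpha_n\alpha'_n\le10\,q_{n-2}\tau_{n-1}^2$.

Apply eq. (33) in the range $q_{n-1}^{-1/4}/\tau_n\le\zeta\le q_{n-2}^{-1/4}/\tau_{n-1}$, whose logarithmic length is at most $C|\ln q_{n-1}|$. Above the first of these ranges use $g\le\zeta^{-2}$, and below the last use $g\le\zeta^2\tau_J^2\alpha_J\alpha_J'$. Eq. (15) then gives

$$\overline\Phi\le O(1)+C\sum_{n\le J}|\ln q_{n-1}|\Big(q_{n-2}^{1/2}+\overline{\alpha_n}+\overline{\alpha'_n}\Big),\tag{35}$$

where $C$ depends only on $m$ and the first term is bounded in $J$. By Jensen's inequality, $\overline{M^\theta}\ge e^{-\theta\overline\Phi}$.

For $\omega=1$ this gives $\beta_\theta\le C\theta q^{1/2}|\ln q|$, proving the first limit in eq. (7). For $\omega>1$, $q_n$ and the averaged fractions decay faster than any power of $n$, while $|\ln q_n|$ grows as a power. The sum (35) is then bounded as $J\to\infty$, so $m_b(\lambda_c)>0$. This is the last line of eq. (8).

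*The case $r>1$.* We treat together $\omega=1$ with $r\to\infty$, and $\omega>1$ at levels $n\to\infty$, always with $n<N$. In both cases $q=q_{n-1}\to\infty$ and neighbouring $q_i$ equal $q^{1+o(1)}$. The factor $(1-t)^k$ varies by a bounded factor over neighbouring $n$-blocks. The symbols $\approx$, $\lesssim$ and $\gtrsim$ will ignore factors $q^{o(1)}$.

Put $d=d_{n-1}$. Call level $n$ *marked* if $0<d<m-1$, or if $d=0$ and $d_n=m-1$. Fix $R$, and call a marked level a *peak* if one of the $R$ digits below $d_{n-1}$ is non-zero. We show that each peak contributes an arbitrarily large loop mass.

Normalise the $n$-block of $k$ so that $\mathcal L\approx\mathcal C\approx1$. Its sub-block number $j$ has $\mathcal L\approx q^{j-m+1}$ and $\mathcal C\approx q^{-j}$. To the right of the port take three successive segments:

| Segment | Inductance | Capacitance |
|---|---|---|
| 1. From the port through the first $(n-2)$-block of sub-block $d+1$ | $\lesssim q^{-1}$ | $\approx q^{-d-1}$ |
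| 2. The rest of the $n$-block | $\approx1$ | $\lesssim q^{-d-2}$ |
| 3. The first sub-block of the next $n$-block | $\lesssim q^{-1}$ | $\gtrsim q^{-d}$ |

In the first row, the non-zero lower digit ensures that only a fraction $\lesssim q^{-1}$ of the capacitance of sub-block $d$ lies to the right of the port.

In the third row, the next block has capacitance $\approx q^{-1}$ if $d_n<m-1$, which for a marked level forces $d\ge1$ and $m\ge3$. If $d_n=m-1$, its capacitance is $\gtrsim q^{m-2}$, since a longer carry only strengthens the connecting bond. At the end of the chain, the short circuit replaces this segment.

Measure frequency in the unit $(\mathcal C_1\mathcal L_2)^{-1/2}$ and impedance in the unit $(\mathcal L_2/\mathcal C_1)^{1/2}$. Both units are $\approx q^{(d+1)/2}$. Three applications of eq. (19) give $Z^+\to1/(2\cosh y)$.

On the left take the rest of the $n$-block, together with the preceding $n$-block if $d=0$. Before the change of units, this segment has $\mathcal L\lesssim q^{-1}$ and $\mathcal C\gtrsim1$. Eq. (19) then gives $Z^-\to0$ in the new units.

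It follows that $\rho\to1$ and, as in Sec. IV, $P(y,y')\to\pi^{-1}\operatorname{sech}y'$. By Fatou's lemma, the loops within $|y|\le u$ have limiting mass at least $-\ln\big(1-\pi^{-1}\int_{-u}^u\operatorname{sech}y\,dy\big)$, which diverges with $u$. The central frequencies of different peaks differ by a factor $\gtrsim q^{1/2}$, so their windows are disjoint. Thus, for any $G$, every peak with $q$ large enough contributes at least $G$ to $\Phi$.

Apart from the lowest levels, at most $N/R$ marked levels fail to be peaks, since each ends its own run of at least $R$ zeros. A string with $j$ marked levels has at most $4j+3$ changes of digit. The number of strings of length $N$ with fewer than $\delta N$ peaks is therefore at most $e^{\epsilon N}$, where $\epsilon\to0$ as $\delta\to0$ and $R\to\infty$. Hence

$$\overline{M^\theta}\le e^{o(N)}\big(e^{-\theta G\delta N}+m^{-N}e^{\epsilon N}\big).\tag{36}$$

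Choose $\delta$ and $R$ first, and then $G$. Together with $\beta_\theta<1$, this proves the second limit in eq. (7). For $\omega>1$ it gives $m_b\le t^{1-o(1)}$.

For the matching lower bound, let $l=m^n$. Any $l$ consecutive bonds contain every residue modulo $l$, so $w_{j+l}/w_j\le w_l=(1-t)^lq_n$ when $r>1$. This is at most $1/2$ for some $n=N+O(\ln N)$, and then $S_{k+l}\le S_k/2$. By eq. (23),

$$\sum_{j=k}^{k+l-1}M_j\ge\sum_{j=k}^{k+l-1}\frac{w_j}{S_j}\ge\frac{S_k-S_{k+l}}{S_k}\ge\frac12 .$$

Thus $m_b\ge1/(2l)=t^{1+o(1)}$, which completes (d).

## VII. Discussion

The classification of Ref. [4] extends to the bulk order parameter. The exponent keeps its homogeneous value for $\omega<1$ and varies continuously for $\omega=1$. For $\omega>1$ the two extremes of the marginal range are realised. When $r<1$, the critical order found in Ref. [4] at the surface is also present in the bulk. When $r>1$, the bulk exponent is 1, although the surface magnetisation vanishes faster than any power.

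Unlike the specific heat exponent, $\beta$ is not a function of $z$. The latter is invariant under $r\to1/r$, whereas the two limits in eq. (7) differ. The relation $\beta=z/8$ already fails at order $\ln^2r$, where it overestimates the shift from $1/8$ by a factor of two.

The value $z/8$ does describe the typical magnetisation to this order. Taking $Q$ uniform in both estimates of Sec. IV shows that $\exp\overline{\ln M}$ has the exponent $\overline\psi/\ln m$, which by Sec. V equals $z/8+o(\ln^2r)$. The difference from $\beta$ comes from site-to-site fluctuations, which also make $\beta_\theta$ non-linear in $\theta$. This may bear on the fit in Ref. [7], but we have not treated the period-doubling sequence.

We have no closed form for eq. (21) at general $r$, and we have not determined the corrections to the power laws. The proofs concern the quantum chain, that is, the extreme anisotropic limit of the layered lattice.

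## Appendix

We derive the expansion of $\varphi$ used in Sec. V. The kernel in eq. (13) is $\rho P=W\Gamma_B$.

Let $T$ be the Fourier multiplier $\tanh(\pi p/2)$. The transform of $\operatorname{sech}y$ is $\pi\operatorname{sech}(\pi p/2)$, and $1-\tanh u\tanh u'=\cosh(u-u')\operatorname{sech}u\operatorname{sech}u'$. Applying these to each term of eq. (14) gives

$$\Gamma_B=B-TBT,\qquad\Gamma_B(y,y')=-\frac1{\pi^2}\,\mathrm{PV}\!\int\frac{B(u)\,du}{\sinh(u-y)\sinh(u-y')}\quad(y\ne y').\tag{A1}$$

This defines $\Gamma_f$ linearly for smooth $f$, with

$$|\Gamma_f(y,y')|\le C\int e^{-|u-y|-|u-y'|}\,\|f\|_{C^2[u-1,u+1]}\,du.\tag{A2}$$

For constant $A$ and $B$, the kernel is the multiplier $\rho\operatorname{sech}^2(\pi p/2)$. The loop mass per unit length is then

$$\varphi=-\int\frac{dp}{2\pi}\ln\Big(1-\rho\operatorname{sech}^2\frac{\pi p}2\Big)=\frac2{\pi^2}\arctan^2\sqrt g .\tag{A3}$$

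This is Bariev's defect-line exponent [15], also obtained from a Fredholm determinant in Ref. [16]. It equals $1/8$ at $g=1$.

At $A=B=1$ the kernel has row integrals $1/2$. These remain below 1 when weighted by $e^{\epsilon|y-y'|}$ with $\epsilon$ small. By eq. (A2), the series for $\varphi$ therefore converges geometrically for $a,b$ small in $C^2$. It is analytic in $(a,b)$, and its Taylor coefficients have exponentially decaying kernels.

First take $a,b$ smooth with compact support, and put $\Phi(s)=\int(\varphi[sa,sb]-\frac18)\,dy$. Eq. (A1) gives $1-W\Gamma_B=G_0^{-1}G_1$, with $G_0=1+AB$ and $G_1=1+ATBT$. Hence

$$\Phi'(s)=\operatorname{Tr}\big(G_0'G_0^{-1}-G_1'G_1^{-1}\big),$$

where the difference is of trace class. At $s=0$,

$$G_1'=aT^2+TbT,\qquad G_1''=a^2T^2+2aTbT+Tb^2T,$$

$$G_1^{-1}=\tfrac12(1+\operatorname{sech}\pi p),\qquad 2TG_1^{-1}=\tanh\pi p .$$

Taking the traces in Fourier space gives $\Phi'(0)=\int(a+b)\,dy\int\operatorname{sech}\pi p\,dp/(4\pi)$, which is eq. (28), and

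$$\Phi''(0)=\iint\frac{dp\,dp'}{16\pi^2}\Big\{\big(|\hat a|^2+|\hat b|^2\big)\operatorname{sech}\pi p'\operatorname{sech}\pi(p+p')+2\operatorname{Re}\big(\hat a\hat b^*\big)\big[1-\tanh\pi p'\tanh\pi(p+p')\big]\Big\},$$

with $\hat a,\hat b$ evaluated at $p$. The two integrals over $p'$ are $2p/\sinh\pi p$ and $2p\coth\pi p$. Therefore $\frac12\Phi''(0)$ is eq. (29). For complex data we use the Hermitian extension of this quadratic form.

In Sec. V, $a+b$ and $b'$ decay exponentially, but $b=-a$ tends to a non-zero constant as $y\to\infty$. Bring this constant back to zero over a distant interval of length $u$, keeping $a=-b$. Since $\varphi$ is invariant under constant opposite shifts of $a$ and $b$, both sides of eq. (29) change by amounts that vanish as $u\to\infty$.

In eq. (28) the same operation could leave a term proportional to $\varphi_1[-y,y]$. However, for $A=e^{-sy}$ and $B=e^{sy}$ the symmetrised kernel $W^{1/2}\Gamma_BW^{1/2}$ is

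$$\frac{\cos(\pi s/2)}{2\pi^2}\int e^{sv}\operatorname{sech}\Big(v-\frac{y-y'}2\Big)\operatorname{sech}\Big(v+\frac{y-y'}2\Big)dv,$$

which is even in $s$. Hence $\varphi_1[-y,y]=0$, and both identities hold for the functions used in Sec. V.
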